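\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
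\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Products of complete ideals and residue fields of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all residue fields for which rational surface singularities are characterized by the integral closedness of products of integrally closed ideals. Cutkosky proved this characterization for algebraically closed fields. We show that it holds for exactly two more classes: real closed fields, and separably closed fields $k$ of characteristic two with $[k:k^2]=2$.
\end{abstract}
\maketitle

\section{Introduction}

A basic theorem of Zariski says that, in a regular local ring of dimension two, a product of integrally closed (or \emph{complete}) ideals is again integrally closed \cite[Appendix~5]{ZS}. Lipman found that regularity can be weakened considerably.

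\begin{theorem}{\cite[Theorem~7.1]{Lip69}}\label{Lipman}
If a two-dimensional normal local domain has a rational singularity, then the product of any two of its integrally closed ideals is integrally closed.
\end{theorem}

This result puts no restriction on the residue field. Neither does the criterion for rationality of Lipman and Teissier, which uses the equality $\overline{I^2}=I\overline{I}$ for all $\m$-primary ideals \cite{LT}. The converse of Theorem~\ref{Lipman} is more delicate, and it was obtained by Cutkosky under an additional hypothesis.

\begin{theorem}{\cite[Theorem~1]{Cut}}\label{Cutkosky}
Let $(R,\m)$ be a two-dimensional analytically normal local domain whose residue field is algebraically closed. If the square of every integrally closed $\m$-primary ideal is integrally closed, then $R$ has a rational singularity.
\end{theorem}

Cutkosky also showed that this hypothesis cannot simply be dropped: the ring
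\[
\QQ\ps{x,y,z}/(x^3+3y^3+9z^3)
\]
is not rational, and yet it satisfies the conclusion of Theorem~\ref{Lipman}. Since then, the multiplicative theory of complete ideals on non-rational singularities has been developed much further, in particular by Okuma, Watanabe and Yoshida \cite{OWY1,OWY2}. To our knowledge, however, it has not been determined for which residue fields Theorem~\ref{Cutkosky} is true. We give a complete answer.

\begin{theoremx}[see Theorems~\ref{ThmPositive} and~\ref{ThmNegative}]\label{THMA}
For a field $k$, the following conditions are equivalent:
\begin{enumerate}
\item every two-dimensional analytically normal local domain $(R,\m)$ with residue field $k$, in which squares of integrally closed $\m$-primary ideals are integrally closed, has a rational singularity;
\item every two-dimensional complete normal local domain with residue field $k$, in which all products of integrally closed ideals are integrally closed, has a rational singularity;
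\item $k$ is algebraically closed, or real closed, or separably closed of characteristic two with $[k:k^2]=2$.
\end{enumerate}
\end{theoremx}

The rings in (1) and (2) are not required to contain a field. Note that a field of the third kind in (3) has finite extensions of arbitrarily large degree, and that it has no counterpart in odd characteristic.

The proof that (3) implies (1) does not use Theorem~\ref{Cutkosky}. On a resolution of a non-rational singularity we find a curve $C$ with $H^1(\OO_C)\neq 0$, together with a divisor $D$ of degree two over the field $H^0(\OO_C)$. By the residue theorem, the sections of $\omega_C(D)$ do not separate $D$, whereas those of its square do. This produces an integrally closed ideal whose square is not integrally closed.

To show that (2) implies (3), we construct a non-rational example over every other field. Curves of arithmetic genus one suffice if $k$ has a solvable Galois extension of degree at least three, or if $[k:k^p]>2$ in characteristic $p$. For the remaining fields we twist the graph curve, in the sense of \cite{BE}, of a trivalent Cayley graph. This last case relies on a theorem of Burness, Guralnick and Harper \cite{BGH}, and therefore on the classification of finite simple groups.

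\section{Background}

In this section $(R,\m,k)$ is a complete normal local domain of dimension two. A \emph{resolution} is a projective birational morphism $X\to\Spec R$ with $X$ regular and with one-dimensional closed fiber. Resolutions exist \cite{Lip78}, and after further blow-ups of closed points the reduced closed fiber has simple normal crossings. The length of $H^1(X,\OO_X)$ does not depend on $X$, and $R$ has a \emph{rational singularity} if this length is zero. We refer to \cite{Lip69} for these facts and for intersection theory on $X$.

We call a line bundle \emph{generated} if it is generated by its global sections. If $G$ is an effective divisor on $X$, then $H^0(\OO_X(-G))$ is an integrally closed ideal of $R$. If $I\OO_X$ is invertible, then $\overline I=H^0(I\OO_X)$.

A \emph{cycle} is a nonzero effective divisor $Z$ supported on the closed fiber, viewed as a subscheme of $X$. Its dualizing sheaf is $\omega_Z=\omega_X(Z)|_Z$, and $\Hom(\mathcal F,\omega_Z)$ is the Matlis dual of $H^1(\mathcal F)$ for every coherent sheaf $\mathcal F$ on $Z$. Euler characteristics and intersection numbers are computed with lengths over $R$, so that
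\begin{equation}\label{adjunction}
\chi(\OO_{Z+Z'})=\chi(\OO_Z)+\chi(\OO_{Z'})-Z\cdot Z'.
\end{equation}

The first two lemmas are well known.

\begin{lemma}\label{vanishing}
If a line bundle $N$ on $X$ has non-negative degree on every component of the closed fiber, then $H^1(X,\omega_X\otimes N)=0$.
\end{lemma}
\begin{proof}
By formal functions and duality, it is enough to check that $H^0(Z,N^{-1}(Z))=0$ for every cycle $Z$. The intersection form is negative definite, so $Z\cdot E<0$ for some component $E$ of $Z$. In the exact sequence
\[
0\to N^{-1}(Z-E)|_{Z-E}\to N^{-1}(Z)|_Z\to N^{-1}(Z)|_E\to 0
\]
the last term has no sections, and we conclude by induction on $Z$.
\end{proof}

Let $\pi\colon X'\to X$ be the blow-up of a closed point $x$, with exceptional curve $F$. We define the \emph{transform} of a cycle $C$ to be $C'=\pi^*C-F$ if $x\in C$, and $C'=\pi^*C$ otherwise. By iteration, the transform is defined for any sequence of such blow-ups.

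\begin{lemma}\label{transform}
For all $i$ we have $H^i(\OO_{X'}(-C'))\cong H^i(\OO_X(-C))$ and $H^i(\OO_{C'})\cong H^i(\OO_C)$. Moreover, $\omega_{C'}$ is the pull-back of $\omega_C$.
\end{lemma}
\begin{proof}
This follows from $R\pi_*\OO_{X'}(F)=R\pi_*\OO_{X'}=\OO_X$ and $\omega_{X'}=\pi^*\omega_X(F)$.
\end{proof}

The next notion is modeled on Laufer's minimally elliptic cycles \cite{Lau}. The way we apply duality to subcurves is standard; compare \cite{CFHR}.

\begin{definition}
A cycle $C$ is \emph{minimal} if $H^1(\OO_C)\neq0$ and $H^1(\OO_Z)=0$ for all cycles $Z<C$.
\end{definition}

\begin{lemma}\label{minimal}
Let $C$ be a minimal cycle.
\begin{enumerate}
\item Every nonzero section of $\omega_C$ defines an injective map $\OO_C\to\omega_C$.
\item The ring $H^0(\OO_C)$ is a field, and $\chi(\OO_C)\leq0$.
\item We have $Z\cdot(C-Z)>0$ for all cycles $Z<C$.
\end{enumerate}
\end{lemma}
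\begin{proof}
Let $0\ne\eta\in H^0(\omega_C)$. Since $\omega_C$ has no embedded points, the annihilator of $\eta$ defines a cycle $Z\leq C$. Then $\Hom(\OO_Z,\omega_C)\neq0$, so $H^1(\OO_Z)\neq0$ and $Z=C$. This proves (1).

If $0\neq u\in H^0(\OO_C)$, then $u\eta\neq0$, and (1) shows that $u$ is a nonzerodivisor. Thus the Artinian ring $H^0(\OO_C)$ is a field. Also by (1), we have $\chi(\OO_C)\leq\chi(\omega_C)=-\chi(\OO_C)$. Finally, (3) follows from \eqref{adjunction}, because $\chi(\OO_Z)$ and $\chi(\OO_{C-Z})$ are positive.
\end{proof}

\begin{lemma}\label{primary}
If squares of integrally closed $\m$-primary ideals of $R$ are integrally closed, then so are squares of all integrally closed ideals.
\end{lemma}
\begin{proof}
Let $I$ be a proper integrally closed ideal and set $I_j=\overline{I+\m^j}$. Then $\bigcap_jI_j=I$ by \cite[Corollary~6.8.5]{HS}. Given $n$, Chevalley's lemma provides $j$ with $I_j\subseteq I+\m^n$. Therefore $\overline{I^2}\subseteq\overline{I_j^2}=I_j^2\subseteq I^2+\m^n$, and $n$ is arbitrary.
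\end{proof}

\section{Squares of complete ideals and rationality}

We begin with a line bundle on a minimal cycle whose square has more sections than one can obtain by multiplication.

\begin{lemma}\label{curve}
Let $C$ be a minimal cycle and $\kappa=H^0(\OO_C)$. Let $D$ be a reduced divisor of degree two over $\kappa$, supported at regular points of $C$, and set $L=\omega_C(D)$. Then:
\begin{enumerate}
\item the image of $H^0(L)\to H^0(L|_D)$ has dimension one over $\kappa$;
\item $L$ is generated;
\item the map $H^0(L^2)\to H^0(L^2|_D)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\kappa$ is a field, $H^0(\OO_C(-D))=0$, and hence $H^1(L)=0$. Since $H^1(\omega_C)$ is one-dimensional, (1) follows from the exact sequence $0\to\omega_C\to L\to L|_D\to0$.

If $D$ is a single point, (1) shows that $L$ is generated there. If $D=x+x'$, then $H^1(L(-x))$ is dual to $H^0(\OO_C(-x'))=0$, so $L$ is generated at $x$, and likewise at $x'$. Suppose that $y\notin D$ is a base point of $L$, and let $\m_y$ be its ideal sheaf. Then $H^0(\omega_C)=H^0(\m_y\omega_C)$ and $H^1(\m_yL)\neq0$. By duality, there is a nonzero map $\phi\colon\m_y\to\OO_C(-D)$. It induces a $\kappa$-linear map
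\[
H^0(\omega_C)=H^0(\m_y\omega_C)\longrightarrow H^0(\omega_C(-D))\subseteq H^0(\omega_C),
\]
which is injective by Lemma~\ref{minimal}(1), and hence bijective. Iterating, we find that all sections of $\omega_C$ vanish to infinite order along $D$. This contradicts Lemma~\ref{minimal}(1), and (2) follows.

For (3), note that $H^1(L^2(-D))=H^1(\omega_C\otimes L)$ is dual to $H^0(L^{-1})$. Because $L$ is generated, a nonzero section of $L^{-1}$ would have a nonzero product, necessarily in $\kappa^\times$, with some section of $L$. Then $L$ would be trivial. This is impossible, as $\deg\omega_C=-2\chi(\OO_C)\geq0$ gives $\deg L>0$.
\end{proof}

\begin{proposition}\label{square}
Let $R$ be a complete normal local domain of dimension two, and let $C$ and $D$ be as in Lemma~\ref{curve}, on some resolution $X$. Assume that $D$ lies on no component of the closed fiber outside $C$. Then $R$ has an integrally closed ideal $I$ with $I^2\neq\overline{I^2}$.
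\end{proposition}
\begin{proof}
Through each point of $D$ choose an integral curve in $X$ transversal to $C$. Such a curve is finite over the complete ring $R$, so it meets the closed fiber at one point only. The sum $H$ of these curves thus satisfies $H|_C=D$. In the same way we find an effective divisor $H'$, finite over $R$ and disjoint from $C$, which meets every component of the closed fiber not contained in $C$. For $n\geq0$ set
\[
\LL_n=\omega_X(C+H+nH'),
\]
so that $\LL_n|_C=L$. By Lemma~\ref{vanishing}, the map $H^0(\LL_n)\to H^0(L)$ is surjective. In particular, $\LL_n$ is generated along $C$.

We claim that $\LL_n$ is generated for some $n$. We may assume that $H'\neq0$. As $H'$ is affine, the maps $H^1(\OO_X((n-1)H'))\to H^1(\OO_X(nH'))$ are surjective. These modules have finite length, so the maps are bijective for $n\gg0$. For such an $n$, all sections of $\OO_X(nH')|_{H'}$ lift to $X$, and consequently $\OO_X(nH')$ is generated. Let $f\colon X\to Y$ be the Stein factorization of the associated morphism. Then $\OO_X(nH')=f^*A$ with $A$ ample, and $f$ is an isomorphism away from $C$. For $j\gg0$ the sheaf $f_*\LL_0\otimes A^j$ is generated, so $\LL_{nj}$ is generated away from $C$ as well. This proves the claim.

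Let $\LL=\LL_n$ be generated. Write $\LL\cong\OO_X(-G)$ with $G$ effective, and let $I=H^0(\OO_X(-G))$. This ideal is integrally closed, and $\overline{I^2}=H^0(\LL^2)$. Lemma~\ref{vanishing}, applied to $N=\LL(H+nH')$, shows that $H^0(\LL^2)\to H^0(L^2)$ is surjective. By Lemma~\ref{curve}, the ideal $\overline{I^2}$ maps onto the two-dimensional $\kappa$-vector space $H^0(L^2|_D)$, whereas the image of $I^2$ is contained in a line.
\end{proof}

To apply Proposition~\ref{square} we need points of small degree. Their existence is obvious over algebraically closed and real closed fields. Over fields of the third kind, it comes from the fact that squares lift along square-zero thickenings in characteristic two.

\begin{lemma}\label{char2}
Assume that $k$ is separably closed of characteristic two with $[k:k^2]=2$, and that the reduced closed fiber of $X$ has simple normal crossings. Let $C$ be a minimal cycle and $\kappa=H^0(\OO_C)$. Then $C$ has infinitely many closed points $x$ with $[k(x):\kappa]\leq2$.
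\end{lemma}
\begin{proof}
The finite extensions of $k$ are the fields $k^{1/2^n}$. They are totally ordered, the $k$-embeddings between them are unique, and each satisfies the same hypotheses as $k$.

For a component $E$ of $C$, set $\lambda_E=H^0(\OO_E)$. Let $\lambda=\lambda_{E_0}$ be the smallest of these fields. The embeddings $\lambda\to\lambda_E$ agree at the crossing points, so $H^0(\OO_{C_\red})=\lambda$. As $E_0$ is regular, $\lambda$ is algebraically closed in its function field. The quadratic extension $\lambda^{1/2}$ is therefore linearly disjoint from this function field. Hence $E_0$ is generically smooth over the separably closed field $\lambda$, and it has infinitely many $\lambda$-points. It remains to prove that $[\lambda:\kappa]\leq2$.

Let $Z$ be maximal among the cycles with $C_\red\leq Z\leq C$ for which $H^0(\OO_Z)\to\lambda$ is bijective. If $Z=C$ we are done. Otherwise, by Lemma~\ref{minimal}(3), some component $E$ of $C-Z$ satisfies $Z\cdot E>0$. Then $H^0(\OO_E(-Z))=0$, and we have an exact sequence
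\[
0\to H^0(\OO_{Z+E})\to\lambda\to H^1(\OO_E(-Z))\to H^1(\OO_{Z+E}).
\]
Suppose that $Z+E\neq C$. Then the last term vanishes, so $H^1(\OO_E(-Z))$ has smaller length than $\lambda$. Being a vector space over $\lambda_E\supseteq\lambda$, it must be zero, against the maximality of $Z$. Thus $C=Z+E$.

Since $E\leq Z$, the kernel of $\OO_C\to\OO_Z$ has square zero. Moreover, $2=0$ in $\OO_C$, because $\kappa$ is a field of characteristic two. Hence the squares of local lifts of any element of $H^0(\OO_Z)=\lambda$ glue to a section of $\OO_C$. We conclude that $\lambda^2\subseteq\kappa$, and $[\lambda:\kappa]\leq[\lambda:\lambda^2]=2$.
\end{proof}

\begin{theorem}\label{ThmPositive}
Let $(R,\m,k)$ be a two-dimensional analytically normal local domain. Assume that $k$ is algebraically closed, or real closed, or separably closed of characteristic two with $[k:k^2]=2$. The following conditions are equivalent:
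\begin{enumerate}
\item $R$ has a rational singularity;
\item products of integrally closed ideals are integrally closed;
\item squares of integrally closed $\m$-primary ideals are integrally closed.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{Lipman}, we only have to show that (3) implies (1). Both conditions are unaffected by completion (for (1), see \cite[\S16]{Lip69} and \cite{Lip78}), so we assume that $R$ is complete. Suppose that $R$ is not rational. In view of Lemma~\ref{primary}, it suffices to find $C$ and $D$ as in Proposition~\ref{square}.

By formal functions, some cycle $Z$ has $H^1(\OO_Z)\neq0$. Let $h$ be the least positive length of $H^1(\OO_Z)$, where $Z$ ranges over all cycles on all resolutions. By Lemma~\ref{transform}, it is attained on a resolution $X$ whose reduced closed fiber has simple normal crossings. Passing to a subcycle, we see that it is attained by a minimal cycle $C$ on $X$. Let $\kappa=H^0(\OO_C)$, and call a closed point $x\in C$ \emph{small} if $[k(x):\kappa]\leq2$.

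Some component $E$ of $C$ has infinitely many small points. This is clear in the first two cases, and it is Lemma~\ref{char2} in the third. Let $\mu$ be the multiplicity of $E$ in $C$. If $\mu=1$, we take for $D$ either one point of $E$ of degree two over $\kappa$ or two points of degree one, avoiding the singular points of the reduced closed fiber.

Now let $\mu>1$. Fix $0\neq\eta\in H^0(\omega_C)$. Choose a small point $x\in E$ at which the reduced closed fiber is regular and $\eta$ generates $\omega_C$. Let $\pi$ be the blow-up of $x$, and let $C'$ be the transform of $C$. By Lemma~\ref{transform}, $H^0(\OO_{C'})=\kappa$ and $H^1(\OO_{C'})$ has length $h$. The section $\pi^*\eta$ of $\omega_{C'}$ is a generator at every generic point of $C'$, so its annihilator is zero.

We claim that $C'$ is minimal. If $Z<C'$ and $H^1(\OO_Z)\neq0$, then the submodule $H^0(\omega_Z)\subseteq H^0(\omega_{C'})$ has length at least $h$, so it contains $\pi^*\eta$. But then the ideal of $Z$ in $\OO_{C'}$ annihilates $\pi^*\eta$, a contradiction.

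Finally, the exceptional curve $\PP^1_{k(x)}$ of $\pi$ has multiplicity $\mu-1$ in $C'$, and it has infinitely many small points because $k$ is infinite. Induction on $\mu$ finishes the proof.
\end{proof}

\section{Non-rational singularities with complete products}

We say that a normal local domain \emph{has complete products} if the product of any two of its integrally closed ideals is integrally closed. We say that a scheme \emph{has surjective multiplication} if
\[
H^0(L_1)\otimes H^0(L_2)\longrightarrow H^0(L_1\otimes L_2)
\]
is surjective for all generated line bundles $L_1$ and $L_2$ on it. In what follows we abbreviate $L_1\otimes L_2$ to $L_1L_2$.

Our first task is to reduce the construction of examples to a problem on curves.

\begin{lemma}\label{realization}
Let $C$ be a singular integral projective curve over $k$ with $H^0(\OO_C)=k$. Assume that its local rings have embedding dimension at most two, and that its regular locus is smooth over some finite extension of $k$. Then there are a two-dimensional complete normal local domain $R$ with residue field $k$ and a resolution $X$ with closed fiber $C$, such that $H^1(\OO_X(-C))=0$.
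\end{lemma}
\begin{proof}
Choose an ample line bundle $N$ on $C$ such that $H^1(N^j)=0$ for all $j\geq1$ and the ring $S=\bigoplus_{j\geq0}H^0(N^j)$ is generated in degree one. Note that $S$ is a two-dimensional Cohen--Macaulay domain.

Let $U_1$ be the regular locus of $C$, which is affine. The singular points have an affine neighborhood $U_2$ on which $N$ is trivial, and such that $U_2=\Spec A/(f)$ for a regular ring $A$ of dimension two. Indeed, embed a neighborhood in $\mathbb A^r_k$. By the Chinese remainder theorem, its ideal contains $r-2$ elements that are part of a regular system of parameters at each singular point. They define a surface that is regular near those points, and it remains to shrink.

Consider the formal schemes given by $\prod_{j\geq0}N^j$ on $U_1$ and by the $f$-adic completion of $A$ on $U_2$. The coordinate ring $B$ of $U_1\cap U_2$ is smooth over a field, hence formally smooth over the prime field. Both formal schemes therefore restrict on $U_1\cap U_2$ to the formal spectrum of $B\ps{f}$. Gluing them, we get a regular formal scheme $\mathfrak X$ with an invertible ideal of definition $\mathcal I$ such that $\mathcal I^j/\mathcal I^{j+1}\cong N^j$.

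Let $R=H^0(\OO_{\mathfrak X})$. It is complete for the filtration by the ideals $H^0(\mathcal I^j)$, and the vanishing of $H^1(N^j)$ shows that the associated graded ring is $S$. Thus $R$ is a Noetherian complete local ring with residue field $k$, the filtration is the $\m$-adic one, and $R$ is a Cohen--Macaulay domain of dimension two.

Let $X$ be the blow-up of $\m$. Its closed fiber is $\Proj S=C$, with conormal bundle $N$. For $s\in\m\smallsetminus\m^2$, let $C_s$ be the locus where the leading form of $s$ does not vanish. The natural map $R[\m/s]\to H^0(C_s,\OO_{\mathfrak X})$ is bijective modulo $s$, and $s$ is a nonzerodivisor on both rings. So this map is bijective after $s$-adic completion. It follows that $X$ is regular, and then $R$ is normal by Serre's criterion. The last assertion follows from formal functions, as $H^1(N^j)=0$ for $j\geq1$.
\end{proof}

\begin{remark}\label{joint}
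Let $L_1,L_2$ be generated line bundles on a projective curve over an infinite field, or on a resolution of a ring with infinite residue field. General sections $a\in H^0(L_1)$ and $b\in H^0(L_2)$ have no common zero, and so they give an exact sequence
\[
0\to\OO\to L_1\oplus L_2\to L_1L_2\to0.
\]
This is the geometric form of the joint reductions of Rees \cite{Rees}. It shows, for instance, that a projective curve with $H^1(\OO)=0$ has surjective multiplication.
\end{remark}

\begin{lemma}\label{reduction}
Let $R$, $X$ and $C$ be as in Lemma~\ref{realization}. Assume that every sequence of blow-ups of closed points of $X$ can be continued to one for which the transform $C'$ has surjective multiplication. Then $R$ has complete products.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be nonzero integrally closed ideals. Choose a sequence of blow-ups $X'\to X$ such that $L_1=I\OO_{X'}$ and $L_2=J\OO_{X'}$ are invertible and $C'$ has surjective multiplication. We must show that $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1L_2)$ is surjective.

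By Lemma~\ref{transform} we have $H^1(\OO_{X'}(-C'))=0$. As $L_i$ is generated and $H^2$ vanishes on $X'$, also $H^1(L_i(-C'))=0$. All sections of $L_i|_{C'}$ thus lift to $X'$, and the products map onto $H^0(L_1L_2|_{C'})$. It remains to see that $H^0(L_1L_2(-C'))$ lies in their span. This can be checked after the faithfully flat base change $R\to R[t]_{\m R[t]}$. There it follows by twisting the sequence of Remark~\ref{joint} by $-C'$.
\end{proof}

On an elliptic curve, multiplication of sections of generated line bundles fails to be surjective only for the square of a line bundle of degree two; see \cite{Mum}. We need a version of this for curves that may be reducible and non-reduced.

\begin{lemma}\label{genusone}
Let $Z$ be a projective Gorenstein curve over $k$ with $H^0(\OO_Z)=k$ and $\omega_Z\cong\OO_Z$. Assume that some integer $n\geq3$ divides the Euler characteristic of every coherent sheaf on $Z$. Then $Z$ has surjective multiplication.
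\end{lemma}
\begin{proof}
Suppose that multiplication is not surjective for $L_1$ and $L_2$. Then both are nontrivial. As in the proof of Lemma~\ref{curve}(3), we get $H^0(L_i^{-1})=0$, and so $H^1(L_i)=0$. Therefore $h^0(L_i)=\chi(L_i)$ is a positive multiple of $n$. Set $M=L_2L_1^{-1}$. We claim that
\begin{equation}\label{minusone}
h^0(M)=h^0(L_2)-1\qquad\text{and}\qquad h^0(M^{-1})=h^0(L_1)-1.
\end{equation}

By symmetry we only prove the first equality, and for this we may extend the ground field and assume it infinite. Let $a\in H^0(L_1)$ be a nonzerodivisor, with zero scheme $D$, and let $V_i$ be the image of $H^0(L_i)$ in $H^0(L_i|_D)$. Since $H^0(L_1L_2)/aH^0(L_2)=H^0(L_1L_2|_D)$, some nonzero linear form on the latter space vanishes on $V_1V_2$.

Adjunction identifies $L_1|_D$ with $\omega_D$, and $V_1$ with the kernel of the trace $\rho\colon H^0(\omega_D)\to k$. By duality on $D$, our linear form is $\rho(u\,\cdot)$ for a nonzero $u\in H^0(L_2^{-1}|_D)$. Then $uV_2\subseteq H^0(\OO_D)$ is orthogonal to $V_1$, so it consists of constants. It is nonzero, because $V_2$ generates $L_2|_D$. Hence $u$ is invertible and $\dim V_2=1$. As the kernel of $H^0(L_2)\to V_2$ is $aH^0(M)$, the claim follows.

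We return to the original field. By \eqref{minusone} there is a nonzero $s'\in H^0(M^{-1})$. If $ss'\neq0$ for some $s\in H^0(M)$, then $M$ is trivial and $h^0(L_2)=2$, which is not a multiple of $n$. So the subsheaf $\mathcal G\subseteq M$ generated by the global sections is annihilated by the nonzero ideal $\mathcal J=s'M$ of $\OO_Z$. Now $H^1(\OO_Z/\mathcal J)$ is dual to $\Hom(\OO_Z/\mathcal J,\OO_Z)=0$, and $\mathcal G$ is a quotient of a sum of copies of $\OO_Z/\mathcal J$. Thus $H^1(\mathcal G)=0$, and $h^0(M)=\chi(\mathcal G)$ is a multiple of $n$. This contradicts \eqref{minusone}.
\end{proof}

\begin{corollary}\label{indexthree}
Let $C$ and $R$ be as in Lemma~\ref{realization}. Assume that $\chi(\OO_C)=0$, and that some $n\geq3$ divides the degree of every closed point of $C$. Then $R$ has complete products and is not rational.
\end{corollary}
\begin{proof}
We have $h^1(\OO_C)=1$, so $R$ is not rational. The integral Gorenstein curve $C$ has $\omega_C\cong\OO_C$, since $\omega_C$ has degree zero and a nonzero section. By d\'evissage, $n$ divides the Euler characteristic of every coherent sheaf on $C$. Taking direct images, we see that the same holds on every transform $C'$. By Lemmas~\ref{transform} and~\ref{genusone}, each $C'$ has surjective multiplication, and Lemma~\ref{reduction} applies.
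\end{proof}

Here are two sources of such curves. If $K/k$ is a finite Galois extension whose group $G$ acts on a projective $k$-curve $C_0$, we call $(C_0\times_k\Spec K)/G$ the \emph{twist} of $C_0$.

\begin{example}\label{polygon}
Let $n\geq3$. Suppose that $k$ has a Galois extension whose group is cyclic of order $n$ or dihedral of order $2n$. Let $C_0$ be the $n$-gon obtained from $\PP^1\times\ZZ/n$ by gluing $(\infty,i)$ to $(0,i+1)$. The group acts on it through $(z,i)\mapsto(z,i+1)$ and, in the dihedral case, $(z,i)\mapsto(1/z,-i)$. It permutes the $n$ components transitively, and also the $n$ nodes. The twist is therefore an integral nodal curve, all of whose closed points have degree divisible by $n$. It satisfies the assumptions of Corollary~\ref{indexthree}.
\end{example}

\begin{example}\label{cusp}
Suppose that $k$ has characteristic $p>0$ and $[k:k^p]>2$. Then there is a finite extension $k'$ of degree $n\geq3$ with a $k$-derivation $\partial\colon k'\to k'$ whose kernel is $k$. If $p$ is odd, take $k'=k(u)$ with $u^p\in k\smallsetminus k^p$ and $\partial u=1$. If $p=2$, take $k'=k(u,v)$ of degree four with $u^2,v^2\in k$, and set $\partial u=1$ and $\partial v=u$.

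Let $C$ be obtained from $\PP^1_{k'}$ by replacing the coordinate ring $k'[t]$ of the affine line with its subring
\[
\{f\in k'[t]\mid f'(0)=\partial(f(0))\}.
\]
Then $H^0(\OO_C)=\ker\partial=k$ and $\chi(\OO_C)=n-n=0$. The only singular point has residue field $k'$ and maximal ideal $t^2k'[t]$, so its embedding dimension is two. All residue fields of $C$ contain $k'$. Again, Corollary~\ref{indexthree} applies.
\end{example}

We now turn to curves of higher genus. Let $K/k$ be a finite Galois extension with group $G$, and assume that:
\begin{itemize}
\item $G$ is generated by an involution $\iota$ and an element $g$ of order $m\geq5$;
\item the subgroup $H=\langle g\rangle$ contains no nontrivial normal subgroup of $G$.
\end{itemize}
Let $C_0$ be obtained from $\PP^1\times G$ by gluing $(\infty,\gamma)$ to $(0,\gamma g)$ and $(1,\gamma)$ to $(1,\gamma\iota)$, for all $\gamma\in G$. The group $G$ acts by left multiplication. The twist $C$ is an integral nodal curve with $H^0(\OO_C)=k$ and $h^1(\OO_C)=|G|/2+1$.

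The nodes of the first kind arrange the components of $C_0$ into $m$-gons, indexed by $G/H$. Let $\Gamma$ be the graph whose vertices are these polygons and whose edges are the nodes of the second kind. It has no loops, as $\iota\notin H$. The subgroup $H\cap\iota H\iota$ is normalized by $g$ and by $\iota$, so it is trivial, and this means that $\Gamma$ has no multiple edges. Thus $\Gamma$ is a connected vertex-transitive simple graph of valency $m$. The connectivity of such a graph is at least $2(m+1)/3$ \cite[Theorem~3.4.2]{GR}. In particular, $\Gamma$ stays connected when one or two vertices are removed.

\begin{proposition}\label{Cayley}
The ring $R$ associated to this curve by Lemma~\ref{realization} has complete products and is not rational.
\end{proposition}
\begin{proof}
It is not rational because $H^1(\OO_C)\neq0$. We check the hypothesis of Lemma~\ref{reduction}. Blowing up a smooth point of the current transform, or a point outside it, does not change this curve. Blowing up a node inserts a smooth rational curve at each geometric node above it. We may assume that the nodes of the second kind have been blown up. Working over $\bar k$, we can then write the transform as $C'=A\cup B$, where:
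\begin{itemize}
\item $A$ is a disjoint union of polygons $Z$, one for each vertex of $\Gamma$, each consisting of $m$ \emph{original} components and of chains inserted between them;
\item $B$ is a disjoint union of chains $B_e$ of smooth rational curves, one for each edge $e$ of $\Gamma$.
\end{itemize}
Set $P=A\cap B$ and $P_Z=P\cap Z$. Each original component contains exactly one point of $P$, and each $B_e$ meets $P$ in its two \emph{ends}. The group $\Aut(\bar k/k)$ acts transitively on the original components, on the polygons, and on the chains $B_e$.

All line bundles called $L$, $L_1$ or $L_2$ below are generated and defined over $k$. A polygon $Z$ is defined over the fixed field of a conjugate of $H$. Over that field it maps onto a twisted $m$-gon as in Example~\ref{polygon}, so $m$ divides the Euler characteristic of all its coherent sheaves. By Lemma~\ref{genusone}, multiplication of sections of $L_1|_Z$ and $L_2|_Z$ is surjective. The same is true on each $B_e$, by Remark~\ref{joint}.

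\smallskip
\emph{Step 1: types of line bundles.} We claim that $L$ is of one of the following types, which by symmetry does not depend on $Z$:
\begin{itemize}
\item[(a)] $L|_Z$ is trivial;
\item[(b)] $L|_Z\cong\OO_Z(P_Z)$;
\item[(c)] the map $H^0(L|_Z)\to H^0(L|_{P_Z})$ is surjective.
\end{itemize}
If (c) fails, then by duality $N=L^{-1}|_Z(P_Z)$ has a nonzero section. Let $j$ be the degree of $L$ on the original components. If $j\geq1$, then $N$ has non-positive degree on all components of $Z$, so it is trivial and (b) holds. Let $j=0$ and suppose that (a) fails. By symmetry, $L$ has positive degree on each of the $m$ inserted chains of $Z$. A section of $N$ vanishes on these chains. It then has two zeros on each original component, where $N$ has degree one, so it is zero. This contradiction proves the claim. In type (b), the residue theorem shows that the image of $H^0(L|_Z)\to H^0(L|_{P_Z})$ is defined by one linear form $\rho_Z$, all of whose coefficients are nonzero.

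Similarly, either $L$ is trivial on $B$, or it has positive degree on every $B_e$. In the latter case we call $L$ \emph{positive on $B$}, and then a section on $B_e$ can take arbitrary values at the two ends.

\smallskip
\emph{Step 2: every section of $L|_Z$ extends to $C'$.} In type (a) this holds because $L$ is generated. If $L$ is positive on $B$, we extend the section over the adjacent chains so that it vanishes at their far ends, and then by zero. In type (c), we extend it over the adjacent chains, then over the neighboring polygons so that it vanishes at their other points of $P$, and then by zero.

It remains to treat type (b) with $L|_B$ trivial. Here $H^0(L|_B)$ has one coordinate for each edge of $\Gamma$, and a vector extends to $C'$ exactly when all the forms $\rho_Y$ vanish on it. By linear algebra, it suffices to prove the following: if a nontrivial combination $\sum_{Y\neq Z}\phi_Y\rho_Y$ involves only edges at $Z$, then it is a multiple of $\rho_Z$.

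Choose a vertex $Z'\neq Z$. By symmetry, there is a nontrivial combination $\sum_{Y\neq Z'}\psi_Y\rho_Y$ that involves only edges at $Z'$. The cancellation along an edge determines the coefficient at one of its vertices from the coefficient at the other. Since $\Gamma$ stays connected after removing $Z$, $Z'$, or both, all $\phi_Y$ and $\psi_Y$ are nonzero, and we can rescale so that $\phi_Y=\psi_Y$ for $Y\neq Z,Z'$. The form
\[
\psi_Z\rho_Z+\sum_{Y\neq Z}\phi_Y\rho_Y
\]
then involves at most one edge, namely one joining $Z$ and $Z'$. It vanishes on all global sections of $L$, and $L$ is generated. So this form is zero, as required.

\smallskip
Now fix $L_1$ and $L_2$, and let $\Pi\subseteq H^0(C',L_1L_2)$ be the span of the products of their global sections. We show in three further steps that $\Pi$ is the whole space.

\smallskip
\emph{Step 3: $\Pi$ contains all sections supported on one polygon $Z$.} These form the space $H^0(L_1L_2|_Z(-P_Z))$. By Step 2, $\Pi$ contains every product of sections of $L_1|_Z$ and $L_2|_Z$, extended by zero, in which one factor vanishes on $P_Z$. If $L_1$ or $L_2$ is of type (a) or (b), such products already give the whole space.

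Assume that both are of type (c). For $x\in P_Z$, choose sections $a_x$ of $L_1|_Z$ and $b_x$ of $L_2|_Z$ that vanish at all points of $P_Z$ except $x$. Multiplication on $Z$ is surjective, and the products $a_xb_x$ are linearly independent on $P_Z$. Hence our space is spanned by the products just mentioned and by the $a_xb_y$ with $x\neq y$. As in Step 2, $a_x$ extends to a section supported on $Z$, the chain through $x$, and the polygon at the far end of that chain. The same holds for $b_y$. Since $\Gamma$ is simple, the product of these extensions is supported on $Z$.

\smallskip
\emph{Step 4: $\Pi$ contains all sections supported on one chain $B_e$.} If, say, $L_2|_B$ is trivial, we multiply sections of $L_1$ supported on $B_e$ by a section of $L_2$ that does not vanish there.

Assume that both bundles are positive on $B$, and let $x\in Z$ and $x'\in Z'$ be the ends of $B_e$. Choose sections $a,a'$ of $L_1$ on $B_e$ such that $a$ vanishes at $x'$ but not at $x$, while $a'$ vanishes at $x$ but not at $x'$. Choose $b,b'$ for $L_2$ in the same way. The sections $a$ and $b$ extend to global sections supported on $Z$ and its adjacent chains, and similarly for $a'$, $b'$ and $Z'$. In particular, every section of $L_i$ on $B_e$ extends to $C'$. Multiplication on $B_e$ is surjective, so the sections of $L_1L_2$ vanishing at both ends are spanned by $ab'$, $a'b$, and products in which one factor vanishes at both ends. All of these lie in $\Pi$, again because $\Gamma$ is simple.

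\smallskip
\emph{Step 5: every section of $L_1L_2$ agrees on $P$ with an element of $\Pi$.} If, say, $L_1$ is positive on $B$, then each section of $L_1|_Z$ has an extension that vanishes on all the other polygons. By Step 2 and surjectivity on $Z$, the space $\Pi$ maps onto $H^0(L_1L_2|_A)$.

Assume that both bundles are trivial on $B$. If one of them is of type (a), it is generated of degree zero, hence trivial, and there is nothing to prove. Otherwise, let $\varepsilon$ be the number of edges of $\Gamma$, so that there are $2\varepsilon/m$ vertices. The image $U_i$ of $H^0(L_i)$ in $H^0(L_i|_B)\cong\bar k^{\,\varepsilon}$ is cut out by at most one equation per vertex. Therefore
\[
\dim U_i\geq(1-2/m)\,\varepsilon>\varepsilon/2.
\]
The space of linear forms on $H^0(L_1L_2|_B)$ that vanish on $U_1U_2$ is stable under $\Aut(\bar k/k)$, which is transitive on the edges. If this space were nonzero, it would contain a form with no zero coefficient. Such a form gives a perfect pairing of $H^0(L_1|_B)$ and $H^0(L_2|_B)$ under which $U_1$ and $U_2$ are orthogonal, contradicting the inequality above. So $\Pi$ maps onto $H^0(L_1L_2|_B)$.

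\smallskip
A section vanishing on $P$ is a sum of sections as in Steps 3 and 4. Together with Step 5, this completes the proof.
\end{proof}

To see that these constructions cover all fields, we use the following result.

\begin{theorem}{\cite{BGH}}\label{spread}
If every proper quotient of a finite group is cyclic, then every nontrivial element of the group belongs to a generating pair.
\end{theorem}

\begin{theorem}\label{ThmNegative}
Let $k$ be a field that is not algebraically closed, not real closed, and not separably closed of characteristic two with $[k:k^2]=2$. Then there is a two-dimensional complete normal local domain with residue field $k$ that has complete products and is not rational.
\end{theorem}
\begin{proof}
First suppose that $k$ has no Galois extension of degree greater than two. As $k$ is not real closed, the Artin--Schreier theorem shows that it is separably closed. By assumption it then has characteristic $p>0$ and $[k:k^p]>2$, so Example~\ref{cusp} applies.

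Next suppose that $k$ has a solvable Galois extension of degree greater than two. Choose one of least degree, with group $G$. A minimal normal subgroup of $G$ is elementary abelian of index at most two, and hence has prime order. Thus $G$ is cyclic, or dihedral of order at least six, or the Klein four-group. In the first two cases we use Example~\ref{polygon}.

In the third case, we claim that $k$ also has a Galois extension that is cyclic of order four or dihedral of order eight, so that Example~\ref{polygon} applies with $n=4$. In characteristic two, every separable quadratic extension lies in a cyclic quartic one, by Artin--Schreier--Witt theory. In other characteristics, $k$ has at least four square classes, so there is $a\in k$ such that neither $a$ nor $-a$ is a square. Then $z^4-a$ is irreducible, and its Galois group is cyclic of order four or dihedral of order eight.

In the remaining case, choose a Galois extension of least degree greater than two. Its group $G$ is not solvable, and all its proper quotients have order at most two. In particular, $G$ has no nontrivial cyclic normal subgroup. By the Feit--Thompson theorem, $G$ contains an involution $\iota$, and Theorem~\ref{spread} gives $g$ with $G=\langle\iota,g\rangle$. If both $g$ and $\iota g$ had order at most four, then $G$ would be a quotient of a triangle group of type $(2,a,b)$ with $a,b\leq4$, and all of these are solvable. After replacing $g$ by $\iota g$ if necessary, we may therefore assume that $g$ has order at least five. We conclude by Proposition~\ref{Cayley}.
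\end{proof}

In Theorem~\ref{THMA}, the implication (3) $\Rightarrow$ (1) is contained in Theorem~\ref{ThmPositive}, the implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is Theorem~\ref{ThmNegative}.

\section{Final remarks and questions}

Theorem~\ref{THMA} classifies residue fields. It does not classify the rings with complete products over the other fields, and these rings can be far from rational.

\begin{example}
For $n\geq5$, the symmetric group $S_n$ is a Galois group over $\QQ$. It is generated by a transposition and an $n$-cycle, and it has no nontrivial cyclic normal subgroup. Proposition~\ref{Cayley} gives a ring with residue field $\QQ$ and complete products, for which $H^1(X,\OO_X)$ has length $n!/2+1$. So having complete products puts no bound on the geometric genus.
\end{example}

Over a finite field, on the other hand, all our examples come from Example~\ref{polygon} and have geometric genus one.

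\begin{question}
Is the geometric genus bounded among two-dimensional complete normal local domains with finite residue field and complete products?
\end{question}

\begin{remark}
The field $\mathbb F_2(s)^{\mathrm{sep}}$ satisfies condition (3) of Theorem~\ref{THMA}, while $\mathbb F_p(s)^{\mathrm{sep}}$ does not when $p$ is odd. In any characteristic $p$, the proof of Lemma~\ref{char2} produces points of degree at most $p$ over separably closed fields with $[k:k^p]=p$. Example~\ref{cusp} shows that this bound is attained. What singles out $p=2$ is that Lemma~\ref{curve} requires a divisor of degree two.
\end{remark}

Finally, the statement of Theorem~\ref{ThmNegative} makes no reference to group theory, which suggests the following.

\begin{question}
Can Theorem~\ref{ThmNegative} be proved without the classification of finite simple groups?
\end{question}

\end{document}
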